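\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}

\def\b{\beta}
\def\g{\gamma}
\def\de{\delta}
\def\ve{\varepsilon}
\def\vk{\varkappa}
\def\la{\lambda}
\def\s{\sigma}
\def\t{\theta}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\def\p{\partial}
\def\ov{\overline}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\BR{{\mathbb R}}
\def\BZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cA{{\mathcal A}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\title{Weyl functions of the boundary driven sine-Gordon equation,
Dirichlet-to-Neumann map, and the sharp threshold of nonlinear supratransmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Running head: Threshold of nonlinear supratransmission.

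\begin{abstract}
The sine-Gordon equation on the half-line is driven at the boundary by the signal
$4\arctan(B\cos\Om t)$, where the frequency $1/\sqrt2\le\Om<1$ lies in the forbidden band.
The amplitude $4\arccos\Om$, predicted by Geniet and Leon, is proved to be the exact
threshold of energy transmission. Above it the energy grows at least linearly. At every
smaller amplitude, a slowly switched on signal leads the medium from rest to the tail of
a breather. The energy then stays bounded, and the Neumann value approaches an explicit
periodic function at the rate $t^{-3/2}$. It is also shown that no other antiperiodic
waveform admits an antiperiodic regime of finite energy. The proofs use the Weyl function
of the auxiliary system with two poles.
\end{abstract}

\section{Introduction}\label{intro}

The sine-Gordon equation in laboratory coordinates with a Dirichlet condition,
\begin{equation}\label{SG}
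u_{tt}-u_{xx}+\sin u=0\quad(x\ge0,\ t\ge0),\qquad u(0,t)=g(t),
\end{equation}
describes a long Josephson junction, or a chain of pendulums in the continuum limit,
which is driven at one end. The energy of the medium is
\[
E(t)=\int_0^\infty\Big(\frac12u_t^2+\frac12u_x^2+1-\cos u\Big)dx .
\]
Linear waves of a frequency $0<\Om<1$ do not propagate. Geniet and Leon \cite{GL1,GL2}
discovered that a signal of such a frequency nevertheless sends energy into the medium
once its amplitude is large enough, and called this effect nonlinear supratransmission.
In the continuum limit their formula for the critical amplitude reads
\begin{equation}\label{Ac}
4\arctan B_c=4\arccos\Om,\qquad B_c=\b/\Om,\quad \b=\sqrt{1-\Om^2}.
\end{equation}
It comes from the breather centred outside the half-line,
\begin{equation}\label{br}
u_*(x,t;B)=4\arctan\frac{B_c\cos\Om t}{\cosh\b(x+x_0)},\qquad
B=\frac{B_c}{\cosh\b x_0},\quad x_0\ge0,
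\end{equation}
whose boundary value is
\begin{equation}\label{sig}
g_*(t)=4\arctan(B\cos\Om t).
\end{equation}
The medium is expected to settle on the tail (\ref{br}) as long as this tail exists,
and to emit waves for $B>B_c$. This picture is supported by simulations, experiments
and formal perturbation theory \cite{GL1,GL2,Le1}. We know of no proof.

The obstacle is the usual one for integrable equations with a boundary. The auxiliary
linear systems of (\ref{SG}) have two poles in the spectral parameter. Their Weyl theory
was developed by Mennicken, Sakhnovich and Tretter \cite{MST} and by Sakhnovich \cite{Sa}.
In \cite{Sa} the inverse problem is solved, and $\cos u$ is recovered from the two
functions $u(0,t)$ and $u_x(0,t)$ by means of the linear fractional evolution of the Weyl
functions. In the problem (\ref{SG}) the Neumann value $u_x(0,t)$ is not given. It can be
eliminated (see \cite{DMS,Fo,Le2,LF1}), but the evolution then becomes a nonlinear
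equation with memory.

For periodic $g$, asymptotic periodicity of the Neumann value was verified up to the third
order of perturbation theory by Lenells and Fokas \cite{LF1} for the nonlinear
Schr\"odinger equation and by Hwang \cite{Hw} for (\ref{SG}). Other papers assume such a
behaviour and derive its consequences \cite{BKS,LF2}. In particular, the Schr\"odinger
analogue of the condition $B\le B_c$ appears in \cite{BKS}. See \cite{AK,MMH} for recent
discussions of this problem.

Here we prove that (\ref{Ac}) is the exact threshold for the signals (\ref{sig}) with
$1/\sqrt2\le\Om<1$, that is, whenever the critical amplitude does not exceed $\pi$.
The signal is switched on gradually.
\begin{Dn}
A switching function is a function $a\in C^\infty(\BR)$ such that $0\le a\le1$,
$a(s)=0$ for $s\le0$, and $a(s)=1$ for $s\ge1$.
\end{Dn}
Let the medium be at rest at $t=0$, and let $g(t)=4\arctan\big(Ba(\ve t)\cos\Om t\big)$.
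Our main result, Theorem \ref{main}, is the following alternative. If $B>B_c$, then
$\liminf E(t)/t>0$. If $B<B_c$ and $\ve$ is small, then $u-u_*=O(t^{-3/2})$ locally
uniformly in $x$,
\[
u_x(0,t)=-2\Om\sqrt{B_c^2-B^2}\,\sin\frac{g(t)}2+O(t^{-3/2}),
\]
and for all large $t$ the energies of $u$ and $u_*$ differ by $O(\ve)$. The first half is
elementary. The second half is a statement about large solutions of an undamped problem
on an infinite time interval, and it holds up to the fold $B=B_c$, where the regime
(\ref{br}) disappears.

The waveform (\ref{sig}) is forced by the problem. Among the signals with
$g(t+\pi/\Om)=-g(t)$ it is the only one which admits a solution of finite energy with the
same symmetry (Proposition \ref{rigid}). For the purely harmonic signal used in the
simulations of \cite{GL1} we obtain only a lower bound for the energy. We do not settle
the case $B=B_c$, nor the subcritical case for $\Om<1/\sqrt2$. At $\Om=1/2$ the linearized
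problem has an undamped mode for some $B<B_c$ (Remark \ref{half}), so our argument cannot
cover the whole band.

Section \ref{prel} contains the lower bound for the energy and a closed evolution equation
for the Weyl function on a circle. Periodic regimes and their Weyl functions are described
in Section \ref{per}. The stability of these regimes reduces to a three-term difference
equation, which is studied in Section \ref{diff}. The corresponding Volterra operators are
inverted in Section \ref{volt}, and the main theorem is proved in Section \ref{thr}.

\section{Preliminaries}\label{prel}

We assume that $g\in C^\infty[0,\infty)$ vanishes at $t=0$ with all its derivatives, and
that $u(\cdot,0),\,u_t(\cdot,0)\in C_0^\infty(0,l)$ for some $l>0$. Iteration along the
characteristics gives a unique smooth solution of (\ref{SG}), and $u=0$ for $x\ge l+t$.
We put $T=2\pi/\Om$ and denote the mean of a periodic function of $t$ by
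$\langle\cdot\rangle$. We write
\[
h(t)=u_x(0,t),\qquad w(t)=(1+t)^{-3/2},
\]
and often use the inequality $\int_0^tw(t-s)w(s)ds\le Cw(t)$. When $|g|<2\pi$, we put
\begin{equation}\label{UDH}
U=\tan(g/4),\qquad D=1+U^2,\qquad H=Dh/4 .
\end{equation}
For $U=B\cos\Om t$ we have
\begin{equation}\label{means}
\Big\langle\frac1D\Big\rangle=2\Big\langle\frac{\sin^2\Om t}{D^2}\Big\rangle
=(1+B^2)^{-1/2},\qquad
2\Big\langle\frac{\cos^2\Om t}{D^2}\Big\rangle=(1+B^2)^{-3/2}.
\end{equation}
These equalities follow from $\langle(p\cos^2\Om t+q\sin^2\Om t)^{-1}\rangle=(pq)^{-1/2}$
and its derivatives in $p$ and $q$.

\begin{Pn}\label{above}
If $g$ coincides for large $t$ with a periodic function $g_*$, then
\begin{equation}\label{low}
\liminf_{t\to\infty}E(t)/t\ge\big\langle\tfrac12(g_*')^2-1+\cos g_*\big\rangle .
\end{equation}
For the signal (\ref{sig}) with any $0<\Om<1$ the right-hand side equals
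\[
4\Om^2B^2(B^2-B_c^2)(1+B^2)^{-3/2}.
\]
\end{Pn}
\begin{proof}
The momentum $P=-\int_0^\infty u_tu_xdx$ satisfies $P\le E$ and
\begin{equation}\label{EP}
E'=-g'h,\qquad P'=\tfrac12h^2+\tfrac12(g')^2-1+\cos g .
\end{equation}
This gives (\ref{low}). Finally, $\frac12(g')^2-1+\cos g=8\big((U')^2-U^2\big)/D^2$, and
we apply (\ref{means}).
\end{proof}
For $g_*=A\sin\Om t$ the bound (\ref{low}) equals $A^2\Om^2/4-1+J_0(A)$, where $J_0$ is
the Bessel function.

Let $\s_1,\s_2,\s_3$ be the Pauli matrices and put
\[
\om=\tfrac12(\la+\la^{-1}),\qquad \vk=\tfrac12(\la-\la^{-1}),\qquad \om^2-\vk^2=1 .
\]
The sine-Gordon equation is the compatibility condition $G_t-F_x+[G,F]=0$ of the systems
$\Phi_x=G\Phi$, $\Phi_t=F\Phi$ (see \cite{FT}), where
\begin{align*}
G&=\frac i2\Big(\vk\cos\frac u2\,\s_3-\om\sin\frac u2\,\s_1+\frac{u_t}2\s_2\Big),\\
F&=\frac i2\Big(-\om\cos\frac u2\,\s_3+\vk\sin\frac u2\,\s_1+\frac{u_x}2\s_2\Big).
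\end{align*}
Thus the two poles of \cite{MST,Sa} are placed at $0$ and $\infty$.
\begin{Dn}
Let $\Phi$ be the common solution of these systems which equals
$e^{i(\vk x-\om t)/2}[1\ \ 0]^T$ for $x\ge l+t$. The ratio
$\vp(t,\la)=\Phi_2(0,t,\la)/\Phi_1(0,t,\la)$ is called the Weyl function.
\end{Dn}
For $\Im\la>0$ the solution $\Phi$ decays as $x\to\infty$. At $x=0$ the ratio of the
entries of any solution of $\Phi_t=F\Phi$ satisfies the Riccati equation
\begin{equation}\label{Ric}
D\vp_t=i\om(1-U^2)\vp+i\vk U(1-\vp^2)-H(1+\vp^2).
\end{equation}
To eliminate the unknown $H$ we use the anticlockwise oriented circle
$\Gamma=\{\la:\ |\la-i|=\sqrt2\}$ and the functional
\[
\cL f=-\frac1{2\pi}\oint_\Gamma f(\la)\,d\om(\la).
\]
If $f$ is holomorphic on and inside $\Gamma$, then $\cL f=\frac i2f'(0)$.

\begin{La}\label{closed}
Put $\Psi=e^{-i(\vk x-\om t)/2}\Phi$. For $t\ge l$ the vector function $\Psi(0,t,\la)$ is
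entire in $\la$. If, in addition, $|g(t)|<2\pi$ and $\Psi_1(0,t,\cdot)$ has no zeros on
or inside $\Gamma$, then
\begin{equation}\label{HL}
H(t)=-U'(t)+\cL\vp(t,\cdot).
\end{equation}
\end{La}
\begin{proof}
Since $\om+\vk=\la$, we have
\begin{equation}\label{char}
(\p_t-\p_x)\Psi=\frac{i\la}2\Big(I_2-\cos\frac u2\,\s_3+\sin\frac u2\,\s_1\Big)\Psi
-\frac i4(u_t-u_x)\s_2\Psi .
\end{equation}
Integrate this equation from the point $(t,0)$, where $\Psi=[1\ \ 0]^T$, to the point
$(0,t)$. The result is entire in $\la$ and equals $[\cos(g/4)\ \ \sin(g/4)]^T$ at $\la=0$.
Hence $\vp=U+\vp_1\la+O(\la^2)$. The terms of order $\la^0$ in (\ref{Ric}) give
$U'+H=i\vp_1/2$.
\end{proof}

The circle $\Gamma$ has the equation $|\la|^2-2\Im\la=1$. It passes through $\pm1$, and
the map $\la\mapsto1/\la$ takes it onto itself, reverses its orientation and interchanges
its interior and exterior. On $\Gamma$ we have
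\[
\Im\om=d^2,\qquad d=d(\la):=|\Im\la|/|\la|,
\]
and $d$ is comparable with the distance from $\la$ to $\{-1,1\}$. For
$\la\in\Gamma\setminus\{-1,1\}$ we introduce the seminorm
\[
|f|_\la=|f(\la)|+|f(1/\la)|+d^{-1}|f(\la)-f(1/\la)| .
\]
It satisfies $|f_1f_2|_\la\le|f_1|_\la|f_2|_\la$ and $|e^{i\om s}f|_\la=e^{-d^2s}|f|_\la$.
If $f$ is holomorphic in a fixed neighbourhood of $\Gamma$, then $|f|_\la\le C\sup|f|$.

For $\Im\varpi<0$ the equation $\om(\la)=\varpi$ has exactly one root $\la(\varpi)$ inside
$\Gamma$. It lies in the upper half of the unit disk, and we extend it to real $\varpi$ by
continuity. Then $\vk(\la(\varpi))=ik(\varpi)$, where
\begin{equation}\label{k}
k(\varpi)=\sqrt{1-\varpi^2}\quad(-1\le\varpi\le1),\qquad
k(\varpi)=\pm i\sqrt{\varpi^2-1}\quad(\pm\varpi\ge1).
\end{equation}

\begin{La}\label{LL}
For $f$ continuous on $\Gamma$ and $s\ge0$ we have
\begin{equation}\label{Lb}
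|\cL f|\le C\int_\Gamma d^2|f|_\la|d\la|,\qquad \int_\Gamma d^2e^{-d^2s}|d\la|\le Cw(s).
\end{equation}
If $f$ is holomorphic on and inside $\Gamma$, then
\begin{equation}\label{Lf}
\int_0^\infty e^{-i\varpi s}\cL\big(e^{i\om s}f\big)ds=f(\la(\varpi))-f(0),
\qquad\varpi\in\BR .
\end{equation}
\end{La}
\begin{proof}
As $\om(1/\la)=\om(\la)$, we have $2\cL f=\cL\big(f(\la)-f(1/\la)\big)$. Together with
$|\om'(\la)|\le Cd$ this gives the first inequality. The second one is a Gaussian integral
near $\pm1$. For $\Im\varpi<0$ the left-hand side of (\ref{Lf}) equals
$\frac1{2\pi i}\oint_\Gamma f(\om-\varpi)^{-1}d\om$, and we take the residues at
$\la(\varpi)$ and $0$. By (\ref{Lb}) we may let $\varpi$ tend to the real axis.
\end{proof}
The use of a symmetry of $\om$ to cancel the unknown boundary value is familiar from the
Fokas method \cite{Fo,LF1}. Here it also produces the integrable decay in (\ref{Lb}).

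\section{Periodic regimes}\label{per}

\begin{La}\label{rat}
Let $U,W,\g$ be real $C^1$ functions of $t$. The function $\vp=(iW-\om U)/(\vk+i\g)$
satisfies (\ref{Ric}) if and only if
\[
W=U',\qquad H=-\g U,\qquad DW'=U(\g^2+W^2-1),\qquad \g'U=\g'W=0 .
\]
\end{La}
\begin{proof}
Multiply (\ref{Ric}) by $(\vk+i\g)^2$ and replace $\om^2$ by $\vk^2+1$. The terms with
$\vk^3$ cancel. The coefficients of $\om\vk$, $\vk^2$, $\vk$, $\om$ and $1$ give the stated
relations one after another.
\end{proof}

For $0\le B<B_c$ put
\begin{equation}\label{star}
\g=\sqrt{\b^2-\Om^2B^2},\quad U_*=B\cos\Om t,\quad H_*=-\g U_*,\quad
\vp_*=\frac{i\p_tU_*-\om U_*}{\vk+i\g}.
\end{equation}
Here $U_*$ and $H_*$ are the quantities (\ref{UDH}) for the breather (\ref{br}), because
$\g=\b\tanh\b x_0$. By Lemma \ref{rat} the triple $U_*,H_*,\vp_*$ satisfies (\ref{Ric}).
The poles of $\vp_*$ lie on the open lower unit semicircle, that is, outside $\Gamma$.
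Expansion at $\la=0$ shows that $\vp_*(t,0)=U_*$ and
\begin{equation}\label{HLs}
H_*=-\p_tU_*+\cL\vp_* .
\end{equation}

The next statement explains the choice of the signal and is not used later. It is close in
spirit to Weinstein's description of periodic waves on a half-line by a stable manifold
\cite{We}.

\begin{Pn}\label{rigid}
Let $1/3<\Om<1$. Let $u$ be a $C^2$ solution of the sine-Gordon equation for $x\ge0$,
$t\in\BR$, such that $u(x,t+\pi/\Om)=-u(x,t)$ and $\int_0^TE(t)dt<\infty$. Then
$u(0,t)=4\arctan\big(B\cos\Om(t-t_0)\big)$ for some $t_0$ and some $0\le B\le B_c$.
\end{Pn}
\begin{proof}
{\bf Step 1.} Put $\tau=\pi/\Om$. Let $Z$ be the propagator of $\Phi_t=F\Phi$ from $t$ to
$t+\tau$, and let $M(x,t,\la)=\s_3Z$. The shift by $\tau$ conjugates $F$ and $G$ by $\s_3$.
Hence $M_t=[F,M]$ and $M_x=[G,M]$. Along some sequence $x_n\to\infty$ the functions $u_t$
and $u_x$ tend to zero in $L^2(0,T)$. Since $u(x_n,\cdot)$ has zeros, it tends to zero
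uniformly, and so $M(x_n,t,\la)\to\s_3e^{-i\om\tau\s_3/2}$. Therefore
${\rm tr}\,M\equiv-2i\sin(\om\tau/2)$. As $\det M=-1$, the matrix
\[
N=\big(M+i\sin(\om\tau/2)I_2\big)/\cos(\om\tau/2)
\]
is traceless and $N^2=I_2$.

For real $\la$ the matrix $M$ is unitary, so $\|N\|=1$ and $N$ has no real poles. Since
$3\Om>1$, the only possible poles are simple poles at the four points where $\om=\pm\Om$.
The Hermitian part of $F$ has norm at most $(|\Im\om|+1)/2$, and thus
$\|M\|\le Ce^{\tau|\Im\om|/2}$. The maximum principle in small disks around the zeros of the
cosine now shows that $N$ is bounded near $0$ and $\infty$. So $N$ is rational in $\la$.

By the equation $N_t=[F,N]$, the values of $N$ at $0$ and $\infty$ commute with the
principal parts of $F$ there. Up to signs this gives
\begin{equation}\label{N0}
N|_{\la=0}=\cos\frac u2\,\s_3+\sin\frac u2\,\s_1,\qquad
N|_{\la=\infty}=\cos\frac u2\,\s_3-\sin\frac u2\,\s_1 .
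\end{equation}
The signs do not depend on $(x,t)$. They are as written, by Cauchy's formula and the
convergence $N(x_n,t,\la)\to\s_3$.

{\bf Step 2.} Let $x=0$. The symmetries of $F$ imply $N(-\la)=-\s_2N(\la)\s_2$ and
$N(-\ov\la)=\ov{N(\la)}$. Hence $N$ has either no poles or four, independently of $t$. In
the first case (\ref{N0}) gives $u(0,t)\equiv0$. In the second case let $v(\la)$ be a
polynomial vector with coprime entries such that $Nv=v$. We normalize it so that
$v(-\ov\la)=\ov{v(\la)}$. The other eigenvector is $\s_2v(-\la)$, whence
\[
\tfrac12(I_2+N)=v(\la)v(-\la)^T\big/\big(v(-\la)^Tv(\la)\big).
\]
The numerator has no zeros. So the denominator is a multiple of $\la^2(\om^2-\Om^2)$. By
(\ref{N0}) the leading coefficient of $v$ is proportional to a real vector, and thus
$\deg v=2$.

Consider a maximal interval on which $|u(0,t)|<2\pi$ and which contains a zero of
$u(0,t)$. There (\ref{N0}) yields
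\[
\la^{-1}v=\big[\,p\vk+q\om+i\g\qquad iW-U(p\om+q\vk)\,\big]^T
\]
with real $p,q,\g,W$, where $(p,q)\ne0$. Up to a common factor these coefficients are
$C^1$ in $t$, since they span the one-dimensional kernel of a linear system with $C^1$
entries. The function $(p\vk+q\om)^2+U^2(p\om+q\vk)^2+\g^2+W^2$ is a multiple of
$\om^2-\Om^2$, and so $pq=0$. The case $p=0$ is impossible at a zero of $U$. By continuity
we may take $p=1$, $q=0$ on the whole interval, and then $\g^2+W^2=1-\Om^2D$.

The ratio $v_2/v_1$ satisfies (\ref{Ric}). Lemma \ref{rat} gives $U''=-\Om^2U$. Hence $U$
is bounded, the interval is $\BR$, and $U=B\cos\Om(t-t_0)$ with $\b^2-\Om^2B^2=\g^2\ge0$.
\end{proof}

We now linearize the Riccati flow near $\vp_*$ exactly. Let $U=U_*$ and $H=H_*$. By
(\ref{Ric}) the function $n=(\vp-\vp_*)/D$ satisfies $n_t=i\om n-i(\vk+i\g)U_*n^2$. The
function
\[
j=(\vk+i\g)(\om U_*+i\p_tU_*)/(\om^2-\Om^2)
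\]
is holomorphic near $\Gamma$ and satisfies $j_t+i\om j=i(\vk+i\g)U_*$. Therefore the
substitution
\begin{equation}\label{sub}
\vp=\vp_*+\frac{Dy}{1+jy}
\end{equation}
turns (\ref{Ric}) into $y_t=i\om y$.

More generally, let $B=B(t)$ take values in $[0,B_1]$, where $B_1<B_c$. Evaluate
(\ref{star}) and $j$ at $B(t)$, and let $U=U_*$, $H=H_*+\de$. Then (\ref{Ric}) becomes
\begin{equation}\label{yeq}
y_t=i\om y+\de\,Q(y)+B'\,\wt Q(y),
\end{equation}
where
\[
Q(y)=-\frac{(1+jy)^2(1+\vp^2)}{D^2},\qquad
\wt Q(y)=-\frac{(1+jy)^2}{D}\,\p_B\Big(\vp_*+\frac{Dy}{1+jy}\Big).
\]
These are quadratic polynomials in $y$. Their coefficients are smooth in $(t,B)$,
$T$-periodic in $t$ and holomorphic in a fixed neighbourhood of $\Gamma$. Their constant
terms
\begin{equation}\label{Q0}
Q_0=-(1+\vp_*^2)/D^2,\qquad \wt Q_0=-\p_B\vp_*/D
\end{equation}
are holomorphic inside $\Gamma$ too. At $\la=0$ they equal $-1/D$ and $-\cos\Om t/D$,
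respectively.

\section{Difference equation}\label{diff}

Put $b=\Om^2B^2/4$, so that $\b^2=4b+\g^2$. We shall see that the Fourier coefficients of
an undamped linear perturbation of (\ref{star}) satisfy
\begin{equation}\label{rec}
X_0(\xi)f(\xi)+b(\xi+1)^2f(\xi-2)+b(\xi-1)^2f(\xi+2)=0,
\end{equation}
where
\[
X_0(\xi)=2b(\xi^2-1)-\big(k(\Om\xi)+\g\big)^2,\qquad X_0(-\xi)=\ov{X_0(\xi)}.
\]
The imaginary part of $X_0$, which accounts for radiation, has opposite signs for positive
and negative $\xi$. We must show that the two contributions never balance.

\begin{Pn}\label{nomode}
Let $1/\sqrt2\le\Om<1$, $0\le B<B_c$ and $\xi_0\in\BR$. Then (\ref{rec}) has no nonzero
bounded solution on $\xi_0+2\BZ$.
\end{Pn}
\begin{proof}
The case $b=0$ is trivial, since $\Re k\ge0$ and $\g>0$. Let $b>0$.

{\bf Step 1.} We estimate $X_0$ for $\xi\ge2$. Put $m=\Om^2+2b$, $\zeta=\xi^2-1\ge3$ and
$S=\sqrt{\Om^2\xi^2-1}$. From $\Om^2\ge\b^2$ we get
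\begin{equation}\label{mS}
m\ge6b+\g^2,\qquad S^2\ge\Om^2(\zeta-1),\qquad
\frac{\xi}{\xi^2-1}\le\frac{S'}S\le\frac{\xi}{\xi^2-2}.
\end{equation}
A direct calculation gives
\[
X_0=m(\xi^2+1)-2-2i\g S,\qquad |X_0|^2=(m\zeta-4b)^2-8b\g^2\zeta .
\]
Since $m\zeta-4b\ge b(6\zeta-4)+\g^2\zeta$, we have $|X_0|\ge b(6\zeta-4)$. Next,
$m\zeta-4b\ge m(\zeta-1)+2b+\g^2$ and $m(4b+\g^2)\ge(4b+\g^2)^2\ge16b\g^2$. Hence
\[
|X_0|^2\ge m^2(\zeta-1)^2+m\g^2(\zeta-1)
\ge(\zeta-1)^2\Big(m^2+\frac{\g^2\Om^4}{S^2}\Big)=\frac{(\zeta-1)^2|X_0'|^2}{4\xi^2}.
\]
Using also $m\ge1/2$, we arrive at
\begin{equation}\label{X0}
|X_0|\ge b(6\xi^2-10),\qquad \Big|\frac{X_0'}{X_0}\Big|\le\frac{2\xi}{\xi^2-2},\qquad
\Re X_0\ge6b(\xi^2-3).
\end{equation}

{\bf Step 2.} For $\xi\ge2$ consider the continued fraction
\begin{equation}\label{cf}
X(\xi)=X_0(\xi)-\frac{e(\xi)^2}{X(\xi+2)},\qquad e(\xi)=b(\xi-1)(\xi+3).
\end{equation}
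The functions $Z=X/X_0$ and $Y=-\Im X/(2\g S)$ satisfy
\[
Z(\xi)=1-\frac{q(\xi)}{Z(\xi+2)},\qquad Y(\xi)=1+r(\xi)Y(\xi+2),
\]
\[
q=\frac{e(\xi)^2}{X_0(\xi)X_0(\xi+2)},\qquad
r=\frac{e(\xi)^2S(\xi+2)}{|X(\xi+2)|^2S(\xi)}.
\]
The bounds below are proved by induction for the approximants, starting with $Z=Y=1$. By
(\ref{X0}) we have
\[
|q|\le\frac{(\xi-1)^2(\xi+3)^2}{36(\xi^2-\frac53)\big((\xi+2)^2-\frac53\big)}\le\frac1{36},
\qquad \Big|\frac{q'}q\Big|\le\frac{12}5+2+\frac47<5 .
\]
It follows that $|Z-1|\le1/34$ and $|Z'|\le3/20$, and so $|Z'/Z|\le1/6$. Furthermore,
$e(\xi)\le|X_0(\xi+2)|/6$ and $S(\xi+2)\le\sqrt7\,S(\xi)$. Therefore
\[
0<r\le\Big(\frac{34}{33}\Big)^2\frac{\sqrt7}{36}<\frac1{12},\qquad
\Big|\frac{r'}r\Big|\le\frac{12}5+2\Big(\frac47+\frac16\Big)+1<5,
\]
which yields $1\le Y\le12/11$ and $|Y'|\le1/2$.

The maps $Z\mapsto1-q/Z$ are uniform contractions of the disk $|Z-1|\le1/34$, so the
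approximants converge. In the limit the function $\ln(Y/|Z|^2)$ has Lipschitz constant less
than $1$. Its oscillation is at most $\ln\frac{12}{11}+2\ln\frac{35}{33}<\frac14$. We also
have $\Re X\ge\Re X_0-e/5>0$.

Put $J=\Im(1/X)=2\g SY|X_0Z|^{-2}>0$, and let $0<\t\le1$. By (\ref{mS}),
\[
\ln\frac{S(3+\t)}{S(3-\t)}\ge\frac12\ln\frac{(2+\t)(4+\t)}{(2-\t)(4-\t)}\ge\frac{3\t}4 .
\]
Integrating the second bound in (\ref{X0}), we obtain
\begin{equation}\label{Jlow}
\ln\frac{J(3+\t)}{J(3-\t)}\ge\frac{3\t}4+2\ln\frac{7-6\t+\t^2}{7+6\t+\t^2}
-\min\Big(2\t,\frac14\Big).
\end{equation}

{\bf Step 3.} Let $f$ be a bounded solution. Replacing $f(\xi)$ by $\ov{f(-\xi)}$ if
necessary, we may assume that the lattice is $1+\t+2\BZ$ with $0\le\t\le1$. For $\xi\ge2$
we have $2b(\xi^2+1)\le\frac57|X_0(\xi)|$. Hence a bounded solution on $\xi,\xi+2,\ldots$
is determined by $f(\xi-2)$. The rule
\[
f(\xi)=-b(\xi+1)^2f(\xi-2)/X(\xi)
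\]
gives such a solution, so $f$ obeys it. The conjugate rule holds on the negative tail. The
equations (\ref{rec}) at $\t+1$ and $\t-1$ now take the form
\[
P_+f(\t+1)=b(2+\t)^2f(\t-1),\qquad P_-f(\t-1)=b(2-\t)^2f(\t+1),
\]
\[
P_+=-X_0(1+\t)+\frac{b^2\t^2(4+\t)^2}{X(3+\t)},\qquad
P_-=-X_0(1-\t)+\frac{b^2\t^2(4-\t)^2}{\ov{X(3-\t)}}.
\]
If $f\ne0$, then
\begin{equation}\label{PP}
P_+P_-=b^2(4-\t^2)^2 .
\end{equation}
For $\t=0$ this is false, because $P_\pm=(\b+\g)^2>4b$.

Let $\t>0$. The number $X_0(1-\t)$ is real, $\Im X_0(1+\t)\le0$, and $\Re X>0$. Thus
\[
\Im P_+\ge b^2\t^2(4+\t)^2J(3+\t),\qquad \Im P_-=-b^2\t^2(4-\t)^2J(3-\t),
\]
\[
\Re P_-\ge-X_0(1-\t)\ge\b^2+m\t(2-\t)\ge b(4+12\t-6\t^2).
\]
From (\ref{PP}) we have $\Im P_+=-b^2(4-\t^2)^2|P_-|^{-2}\Im P_-$. Since
$2\ln\frac{4+\t}{4-\t}\ge\t$, it follows that
\[
\ln\frac{J(3+\t)}{J(3-\t)}\le-\t+2\ln\frac{4-\t^2}{4+12\t-6\t^2}.
\]
Together with (\ref{Jlow}) this gives
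\begin{equation}\label{Th}
\Theta(\t):=\frac{7\t}8+\ln\frac{4+12\t-6\t^2}{4-\t^2}+\ln\frac{7-6\t+\t^2}{7+6\t+\t^2}
\le\min\Big(\t,\frac18\Big).
\end{equation}
The function $\Theta$ is concave on $[0,1]$. Indeed, the second derivative of the first
logarithm is at most $-\frac65+\frac{10}9$, and the second logarithm is the sum of the
concave functions $\ln\frac{c-\t}{c+\t}$ with $c=3\pm\sqrt2$. Moreover,
\[
\Theta(0)=0,\qquad \Theta\Big(\frac14\Big)=\frac7{32}+\ln\frac{9434}{8631}>\frac14,\qquad
\Theta(1)=\frac78-\ln\frac{21}{10}>\frac18 .
\]
Hence $\Theta(\t)>\min(\t,1/8)$ on $(0,1]$, which contradicts (\ref{Th}).
\end{proof}

\begin{Rk}\label{half}
Proposition \ref{nomode} is false for $\Om=1/2$, where $B_c=\sqrt3$. Indeed, let
$0.075\le b\le0.08$, so that $B<1.14$. For $\xi\ge4$ we have $|X_0|\ge5b(\xi^2-4)$. As in
Step 2 this gives $|q|\le1/21$ and $|Z-1|\le1/19$. From $X_0(4)=\frac94+34b-2i\sqrt3\,\g$
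we then get
\[
0.15<\Re\big(1/X(4)\big)<0.18,\qquad 0.06<J(4)<0.1 .
\]
Also $X(2)=10b-\frac34-25b^2/X(4)$, so $\Im X(2)<0$. A nonzero bounded solution on $2\BZ$
exists if
\[
\Delta:=(1+\g)^2+2b+18b^2\,\Re\big(1/X(2)\big)=0 .
\]
At $b=0.08$ we have $\Re X(2)>0$ and $\Delta>0$. At $b=0.075$ we have
$\Re X(2)<\Im X(2)$. Hence $\Re X(2)=\Im X(2)$ at an intermediate point, where
$\Delta=(1+\g)^2+2b-0.36/J(4)<0$. So $\Delta$ vanishes for some $b$.
\end{Rk}

\section{Volterra operators}\label{volt}

In this section $1/\sqrt2\le\Om<1$ and $B_1<B_c$ are fixed, and all constants are uniform
in $B\in[0,B_1]$. The linearization of (\ref{HL}) and (\ref{yeq}) leads to the operator
\[
(\cK_B\de)(t)=\int_{-\infty}^tK_B(t,s)\de(s)ds,\qquad
K_B(t,s)=D(t)\,\cL\big(e^{i\om(t-s)}Q_0(s,\cdot)\big).
\]
We put $K_B(t,s)=0$ for $t<s$. Clearly $K_B(t+T,s+T)=K_B(t,s)$. By (\ref{Lb}) the kernel and
its derivatives in $B$ are $O(w(t-s))$. Also $K_0=0$, because $\cL(e^{i\om s})=0$.

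We shall apply (\ref{Lf}) in the following form. Let $\s(t,\la)$ be a finite sum of
products of a function of $t$ from $L^2_{loc}$ and a function of $\la$ holomorphic on and
inside $\Gamma$. Let $\s(t+T,\la)=e^{i\varpi_0T}\s(t,\la)$ with real $\varpi_0$, and put
$\wh\s(\varpi,\la)=\langle e^{-i\varpi t}\s\rangle$ for $\varpi\in\varpi_0+\Om\BZ$. Then
\begin{equation}\label{Four}
\s(t,0)+\int_0^\infty\cL\big(e^{i\om s}\s(t-s,\cdot)\big)ds\equiv0
\quad\Longrightarrow\quad \wh\s\big(\varpi,\la(\varpi)\big)=0 .
\end{equation}

\begin{Pn}\label{res}
We have $(I-\cK_B)^{-1}=I+\cR_B$, where $\cR_B$ is a Volterra operator whose kernel
satisfies $|R_B(t,s)|\le Cw(t-s)$.
\end{Pn}
\begin{proof}
{\bf Step 1.} Suppose that $\de\in L^2_{loc}$, $\de=\cK_B\de$ and
$\de(t+T)=e^{i\varpi_0T}\de(t)$ with real $\varpi_0$. Then $\s=\de Q_0$ satisfies the
hypothesis of (\ref{Four}). At $\la=\la(\Om\xi)$ we have
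\[
(\vk+i\g)^2(1+\vp_*^2)=X_0(\xi)+b(\xi+1)^2e^{2i\Om t}+b(\xi-1)^2e^{-2i\Om t}.
\]
So the bounded sequence $f(\xi)=\langle e^{-i\Om\xi t}\de/D^2\rangle$, where
$\xi\in\varpi_0/\Om+\BZ$, satisfies (\ref{rec}). Proposition \ref{nomode} gives $\de=0$.

{\bf Step 2.} Let $\cK^{(n)}$ be the operator in $L^2(0,T)$ with the kernel $K_B(t+nT,s)$.
Its Hilbert--Schmidt norm is $O(w(n))$. Put
\[
\cA_B(z)=I-\sum_{n\ge0}z^n\cK^{(n)},\qquad|z|\le1 .
\]
The regularized determinant $\det_2\cA_B(z)$ is continuous in $(z,B)$ and holomorphic for
$|z|<1$. By Step 1 it has no zeros on $|z|=1$, and for $B=0$ it equals $1$. By the argument
principle it has no zeros at all. So $\cA_B(z)$ is invertible for $|z|\le1$.

{\bf Step 3.} The Bochner--Phillips theorem \cite{BP} states that if an absolutely
convergent Fourier series with coefficients in a unital Banach algebra is invertible at
every point, then its inverse has an absolutely convergent Fourier series. Hence
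$\cA_B^{-1}$ is a power series with finite norm $\|\sum c_nz^n\|_1=\sum\|c_n\|$.

To get the decay we use an argument of Brandenburg \cite{Br}. The power series with finite
norm $\|c\|_w=\sup\|c_n\|/w(n)$ form a Banach algebra $\mathcal W$, and
\[
\|c\wt c\|_w\le C\big(\|c\|_w\|\wt c\|_1+\|c\|_1\|\wt c\|_w\big).
\]
Thus $\|c^{2n}\|_w\le2C\|c^n\|_w\|c\|_1^n$, and the spectral radius of $c$ in $\mathcal W$
is at most $\|c\|_1$. Choose a polynomial $p$ with $\|I-p\cA_B\|_1<1$. Then
$\cA_B^{-1}=(p\cA_B)^{-1}p\in\mathcal W$. The map $B\mapsto\cA_B\in\mathcal W$ is
continuous, so the norms $\|\cA_B^{-1}\|_w$ are bounded on $[0,B_1]$.

The coefficients of $\cA_B^{-1}$ are the blocks of $I+\cR_B$. The pointwise bound follows
from the identity $\cR_B=\cK_B+\cK_B(I+\cR_B)\cK_B$.
\end{proof}

The next lemma gives the first order correction for a slowly varying amplitude.

\begin{La}\label{corr}
There are continuous $T$-periodic functions $\de_1(t;B)$ and $y_1(t,\la;B)$, smooth in
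$B$, such that $y_1$ is holomorphic in a fixed neighbourhood of $\Gamma$ and
\begin{equation}\label{ceq}
\p_ty_1=i\om y_1+\de_1Q_0+\wt Q_0,\qquad \de_1=-\cos\Om t+D\cL y_1 .
\end{equation}
Moreover,
\begin{equation}\label{cmean}
\Big\langle\frac{\de_1\sin\Om t}{D^2}\Big\rangle=\frac{\Om}{2\g\sqrt{1+B^2}} .
\end{equation}
\end{La}
\begin{proof}
Put $\s=\de_1Q_0+\wt Q_0$. Since $1/\Om\notin\BZ$, we have $e^{i\om T}\ne1$ near $\Gamma$.
So the first equation has the periodic solution
\[
y_1=(1-e^{i\om T})^{-1}\int_0^Te^{i\om s}\s(t-s,\la)ds .
\]
On $\Gamma\setminus\{-1,1\}$ it equals $\int_0^\infty e^{i\om s}\s(t-s,\la)ds$. By
(\ref{Lb}) we may interchange this integral with $\cL$. The second equation becomes
$\de_1-\cK_B\de_1=f_B$, where $f_B$ is a known continuous periodic function, smooth in $B$.
Proposition \ref{res} gives $\de_1$ and its smoothness in $B$.

The second equation in (\ref{ceq}) is the hypothesis of (\ref{Four}) for $\s$. At
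$\la=\la(\pm\Om)$ we have $\vk=i\b$ and $\vp_*=\pm i\rho e^{\pm i\Om t}$, where
$\rho=\Om B/(\b+\g)$. Therefore
\[
\big\langle\de_1(e^{\mp i\Om t}-\rho^2e^{\pm i\Om t})/D^2\big\rangle
=\mp i\,\p_B\rho\,\langle1/D\rangle .
\]
Subtract these two equalities, and use $\p_B\rho/(1+\rho^2)=\Om/(2\g)$ and (\ref{means}).
\end{proof}

Now let $a$ be a switching function and $B(t)=B_1a(\ve t)$. Denote by $\cK^\ve$ the
Volterra operator on $[l,\infty)$ with the kernel
\[
K^\ve(t,s)=D\big(t;B(t)\big)\,\cL\big(e^{i\om(t-s)}Q_0(s,\cdot\,;B(s))\big).
\]

\begin{La}\label{slow}
For small $\ve$ the norm of $(I-\cK^\ve)^{-1}$ in $L^1(l,t_1)$ is bounded uniformly in
$\ve$ and $t_1$.
\end{La}
\begin{proof}
Let $\cR^\ve$ have the kernel $R_{B(s)}(t,s)$. By the resolvent equation, the operator
$(I-\cK^\ve)(I+\cR^\ve)-I$ has the kernel
\[
(K_{B(s)}-K^\ve)(t,s)+\int_s^t(K_{B(s)}-K^\ve)(t,\tau)R_{B(s)}(\tau,s)d\tau .
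\]
For $s\le\tau\le t$ we have $|(K_{B(s)}-K^\ve)(t,\tau)|\le C\min(1,\ve(t-s))w(t-\tau)$.
Hence this kernel is bounded by $C\min(1,\ve(t-s))w(t-s)$, and the operator has norm
$O(\sqrt\ve)$ in $L^1$. We obtain a uniformly bounded right inverse of $I-\cK^\ve$. It is
the inverse, since $\cK^\ve$ is a Volterra operator.
\end{proof}

\section{Threshold of supratransmission}\label{thr}

Denote by $E_*(t;B)$ the energy of the breather (\ref{br}) on the half-line $x\ge0$. It is
periodic in $t$.

\begin{Tm}\label{main}
Let $1/\sqrt2\le\Om<1$, let $a$ be a switching function, and let $u$ be the solution of
(\ref{SG}) with initial data from $C_0^\infty(0,l)$ and
\[
g(t)=4\arctan\big(B_1a(\ve t)\cos\Om t\big),\qquad B_1>0,\quad\ve>0 .
\]

{\rm(i)} If $B_1>B_c$, then for every $\ve$ and all initial data
\[
\liminf_{t\to\infty}E(t)/t\ge4\Om^2B_1^2(B_1^2-B_c^2)(1+B_1^2)^{-3/2}>0 .
\]

{\rm(ii)} If $B_1<B_c$, there are $\ve_0>0$ and $C$, depending only on $\Om$, $B_1$, $a$
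and $l$, with the following property. Let $\ve\le\ve_0$, and let
$|u|+|u_x|+|u_t|\le\ve$ at $t=0$ (for instance, let the medium be at rest). Then
\begin{equation}\label{m1}
|E(t)-E_*(t;B_1)|\le C\ve\qquad(t\ge1/\ve).
\end{equation}
As $t\to\infty$, the Dirichlet-to-Neumann map is given by
\begin{equation}\label{m2}
u_x(0,t)=-2\Om\sqrt{B_c^2-B_1^2}\,\sin\frac{g(t)}2+O(t^{-3/2}),
\end{equation}
and the function $u(x,t)-u_*(x,t;B_1)$ and its first derivatives are $O(t^{-3/2})$ locally
uniformly in $x\ge0$.
\end{Tm}
\begin{proof}
Part (i) is contained in Proposition \ref{above}. We prove (ii). Put $B(t)=B_1a(\ve t)$ and
let $\chi$ be the indicator function of $[0,1/\ve]$. Then $|B'|\le C\ve\chi$ and
$|B''|\le C\ve^2\chi$. All functions of $B$ are evaluated at $B(t)$. Constants $C$ do not
depend on $\ve$, while constants $C_\ve$ may.

{\bf Step 1.} Define $y$ by (\ref{sub}), and put
\[
\de=H-H_*,\qquad \eta=\de-B'\de_1,\qquad z=y-B'y_1,\qquad M(t)=\ve+\int_l^t|\eta(s)|ds .
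\]
The function $\eta$ is continuous on $[l,\infty)$. Consider an interval $[l,t_1]$ on which
$M\le\sqrt\ve$. In this step we show that (\ref{HL}) holds there.

In the triangle $x+t\le l$ the functions $u,u_x,u_t$ are $O(\ve)$, since their data are. By
(\ref{char}) we get $\Psi(0,l,\la)=[1\ \ 0]^T+O(\ve)$ for $|\la|\le3$. Hence
$\Psi_1(0,l,\cdot)$ has no zeros on or inside $\Gamma$, and $|z(l)|_\la\le C\ve$. From
(\ref{yeq}) and (\ref{ceq}) we have
\begin{equation}\label{zeq}
z_t=i\om z+\eta Q_0+r,
\end{equation}
\[
r=\de\big(Q(y)-Q_0\big)+B'\big(\wt Q(y)-\wt Q_0\big)-B''y_1-(B')^2\p_By_1 .
\]
Fix $\la\in\Gamma\setminus\{-1,1\}$. As long as $|y|_\la\le1$, we have
\begin{equation}\label{rb}
|r|_\la\le C\big(|\eta|+\ve\chi\big)\big(\ve\chi+|z|_\la\big).
\end{equation}
Note that $\int_l^{t_1}(|\eta|+\ve\chi)ds\le2$. Duhamel's formula and Gronwall's inequality
for $e^{d^2t}|z(t)|_\la$ give
\begin{equation}\label{zb}
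|z(t)|_\la\le C\ve e^{-d^2(t-l)}+C\int_l^te^{-d^2(t-s)}\big(|\eta|+\ve^2\chi\big)ds
\le CM(t).
\end{equation}
Thus $|y|_\la\le C\sqrt\ve$. For small $\ve$ the bound $|y|_\la\le1$ therefore persists on
$[l,t_1]$, and $|jy|_\la\le1/2$ there.

By (\ref{sub}) the function $\vp$ is bounded on $[l,t_1]\times\Gamma$, where the points
$\pm1$ are included by continuity. Since $\Psi\ne0$, the entry $\Psi_1$ has no zeros on
this set. By the argument principle it has no zeros inside $\Gamma$ either, and Lemma
\ref{closed} applies on $[l,t_1]$.

{\bf Step 2.} We show that $M\le C\ve$ for all times. Subtract (\ref{HLs}) from (\ref{HL}),
and use $U'=\p_tU_*+B'\cos\Om t$ and (\ref{ceq}). We obtain
\[
\eta=D\cL z-D\cL\Big(\frac{jy^2}{1+jy}\Big).
\]
Substitute here Duhamel's formula for (\ref{zeq}). The term $\eta Q_0$ produces
$\cK^\ve\eta$, so that $\eta=\cK^\ve\eta+f$. The remainder $f$ collects the contributions of
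$z(l)$, of $r$ and of $y^2$. We estimate them by (\ref{Lb}), (\ref{rb}), (\ref{zb}) and the
inequality $|y|_\la^2\le C(\ve^2\chi+M|z|_\la)$. This gives
\begin{equation}\label{fb}
|f(t)|\le C\ve w(t)+C\ve^2\chi(t)
+C\int_l^tw(t-s)\big(M(t)|\eta(s)|+\ve\chi(s)M(s)\big)ds .
\end{equation}
Since $w$ is integrable and $M$ is nondecreasing, Lemma \ref{slow} yields
\[
M(t)\le C\ve+CM(t)^2+C\ve\int_l^t\chi(s)M(s)ds\qquad(l\le t\le t_1).
\]
The term $CM^2\le C\sqrt\ve M$ is absorbed by the left-hand side. As $\ve\int\chi\,ds\le1$,
Gronwall's inequality gives $M\le C\ve$. For small $\ve$ this is strictly less than
$\sqrt\ve$. By continuity of $M$ the value $t_1$ may be taken arbitrarily large, and
\begin{equation}\label{L1}
\int_l^\infty|\eta(s)|ds\le C\ve .
\end{equation}

{\bf Step 3.} For $s\ge1/\ve$ we have $K^\ve(t,s)=K_{B_1}(t,s)$. Extend $\eta$ by zero to
$t<l$. By (\ref{fb}) and (\ref{L1}),
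\[
|\eta-\cK_{B_1}\eta|(t)\le C_\ve w(t)+C\ve\int_l^tw(t-s)|\eta(s)|ds .
\]
By Proposition \ref{res} a bound of the same form holds for $|\eta(t)|$. Hence the finite
quantity $\mu(t)=\sup_{l\le s\le t}|\eta(s)|/w(s)$ satisfies $\mu\le C_\ve+C\ve\mu$. For
small $\ve$ we get $\eta=O(t^{-3/2})$. Since $\eta=H-H_*$ for $t\ge1/\ve$ and
$4H_*/D=-2\g\sin(g/2)$, formula (\ref{m2}) follows.

The difference $v=u-u_*(\cdot,\cdot\,;B_1)$ satisfies $|v_{xx}-v_{tt}|\le|v|$. For large
$t$ we have $v(0,t)=0$ and $v_x(0,t)=O(t^{-3/2})$. As in \cite{Sa}, we regard $x$ as the
evolution variable. D'Alembert's formula and Gronwall's inequality bound $v$ and its first
derivatives at $(x,t)$ by $C(x)\max_{|s-t|\le x}|v_x(0,s)|$, with $C(x)$ locally bounded.
This proves the last assertion of the theorem.

{\bf Step 4.} It remains to prove (\ref{m1}). By (\ref{EP}) we have $E'=-16U'H/D^2$, and in
the same way $\p_tE_*=-16\,\p_tU_*H_*/D^2$. Substituting $H=H_*+B'\de_1+\eta$, we get
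\begin{equation}\label{dE}
\frac d{dt}\Big(E(t)-E_*\big(t;B(t)\big)\Big)=B'(e_1-\p_BE_*)+O\big(|\eta|+\ve^2\chi\big),
\end{equation}
where $e_1=16B(\Om\de_1\sin\Om t+\g\cos^2\Om t)/D^2$. From (\ref{means}), (\ref{cmean}) and
the equality $\Om^2(1+B^2)+\g^2=1$ we obtain
\[
\langle e_1\rangle=8B\g^{-1}(1+B^2)^{-3/2}.
\]
For the breather, the mean momentum flux
$\langle\frac12u_{*t}^2+\frac12u_{*x}^2-1+\cos u_*\rangle$ does not depend on $x$, and so it
is zero. The mean energy density at $x=0$ is therefore
$2\langle1-\cos g_*\rangle=8B^2(1+B^2)^{-3/2}$. This density equals
$-\p_{x_0}\langle E_*\rangle$, and $dB/dx_0=-\g B$. Hence
$\p_B\langle E_*\rangle=\langle e_1\rangle$. The formulas for $\p_tE_*$ and
$\p_B\langle E_*\rangle$ also show that $E_*$ is smooth up to $B=0$, where it vanishes.

So $e_1-\p_BE_*$ has zero mean and possesses a periodic primitive in $t$, smooth in $B$.
Integration by parts shows that the integral of $B'(e_1-\p_BE_*)$ over any interval is
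$O(\ve)$. At $t=l$ both energies are $O(\ve)$. Now (\ref{m1}) follows from (\ref{dE}) and
(\ref{L1}).
\end{proof}

\begin{Rk}
The restriction $\Om\ge1/\sqrt2$ was used only through Proposition \ref{nomode} and the
condition $1/\Om\notin\BZ$. Thus part {\rm(ii)} holds for any $0<\Om<1$ with
$1/\Om\notin\BZ$, provided that (\ref{rec}) has no nonzero bounded solutions on the real
lattices $\xi_0+2\BZ$ for $0\le B\le B_1$.
\end{Rk}

\end{document}
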